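\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Gr}{Gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\epsilon}

\title[Flatness, linking, and the critical Menger energy]{Flatness, linking, and parametrization at the critical Menger exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

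\begin{abstract}
We show that on any closed topological $m$-manifold in $\R^n$ with uniformly small beta numbers, the theta numbers satisfy the sharp bound $\theta\le 2\sin(\frac12\arcsin\beta)$ in every small ball. We also show that a compact topological $m$-manifold in $\R^n$ with finite Menger $p$-energy is a $C^{1,\alpha}$ submanifold if $p>m(m+2)$, and has local bi-Lipschitz parametrizations with constants arbitrarily close to $1$ if $p=m(m+2)$. Neither result assumes linear local contractibility. This answers three questions of David and Vellis.
\end{abstract}

\maketitle

\section{Introduction}

A subset of $\R^n$ can be flat in a ball in two senses. It may stay near a plane, or it may in addition come near every point of that plane. Curvature bounds usually provide the first kind of flatness, while parametrization theorems such as Reifenberg's \cite{Reif} ask for the second. This paper is about passing from the first kind to the second on topological manifolds, and from there to bi-Lipschitz coordinates.

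Throughout, $1\le m<n$. A \emph{closed $m$-manifold} in $\R^n$ is a nonempty closed subset, possibly unbounded, that is a topological $m$-manifold without boundary. We use the following notions in the form given in \cite{DV,K}; see also \cite{Jones,MV}.

\begin{definition}
Let $E\subset\R^n$ be closed and let $B=B(x,r)$ be a closed ball with $x\in E$. Set
\begin{align*}
\beta_E(B)&=\frac1r\inf_{V\in\Gr(m,n)}\ \sup_{y\in E\cap B}\dist(y,x+V),\\
\theta_E(B)&=\frac1r\inf_{V\in\Gr(m,n)}d_H(E\cap B,(x+V)\cap B),
\end{align*}
where $d_H$ is Hausdorff distance. The set $E$ has the \emph{$(m,\delta,R)$-linear approximation property} (LAP) if $\beta_E(B(x,r))<\delta$ whenever $x\in E$ and $0<r<R$. It is \emph{$(C,R)$-linearly locally contractible} (LLC) if, for the same $x$ and $r$, the set $E\cap B(x,r)$ can be contracted within $E\cap B(x,Cr)$.
\end{definition}

One always has $\beta_E\le\theta_E\le1$. David and Vellis \cite[Theorem 1.3]{DV} proved a reverse inequality $\theta_M(B)\le K(C,R,n)\beta_M(2B)$ for small balls on closed LLC manifolds. A cusp shows that some hypothesis is needed. They asked whether the LLC condition can be traded for the LAP with $\delta$ below a threshold $\delta_m$, with the conclusion $\theta_M(B)\le(1+o(1))\beta_M(B)$ as $\delta\to0$ \cite[Question 1.4]{DV}. They also asked whether the theta numbers must at least be small \cite[Question 1.6]{DV}. They settled the case of topological circles, with threshold $1/(8\sqrt2)$.

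Our first theorem answers both questions in every dimension and codimension. Write
\[
\psi(t)=\sqrt{2-2\sqrt{1-t^2}}=2\sin(\tfrac12\arcsin t),\qquad
\delta_{m,n}=\frac1{5\sqrt{1+\min\{m,n-m\}}}.
\]
Note that $\psi(t)=t+t^3/8+O(t^5)$, that $\psi(t)\le2t$, and that $\delta_{m,n}\ge 1/(5\sqrt{m+1})$.

\begin{theorem}\label{thm:main}
If $M\subset\R^n$ is a closed $m$-manifold with the $(m,\delta_{m,n},R)$-LAP, then
\begin{equation}\label{eq:main}
\theta_M(B(x,r))\le\psi\big(\beta_M(B(x,r))\big)\quad\text{for all $x\in M$ and $0<r<R$.}
\end{equation}
\end{theorem}

The function $\psi$, which already appears in the argument for circles in \cite{DV}, is optimal (Example \ref{ex:psi}). Theorem \ref{thm:main} is a special case of the next result, which gives the exact threshold for topological hypersurfaces and for $C^1$ submanifolds.

\begin{theorem}\label{thm:threshold}
Let $M\subset\R^n$ be a closed $m$-manifold with the $(m,1/\sqrt2,R)$-LAP. Then \eqref{eq:main} holds in each of the following cases.
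\begin{enumerate}[(i)]
\item $n=m+1$.
\item Each component of $M$ contains a point $x_0$ such that, for some $\rho>0$,
\begin{equation}\label{eq:local}
\beta_M(B(x,r))\le\delta_{m,n}\quad\text{for all $x\in M\cap B(x_0,\rho)$ and $0<r<\rho$.}
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{eq:local} holds, for instance, if $M$ is $C^1$ near $x_0$. The round sphere shows that $1/\sqrt2$ cannot be increased (Example \ref{ex:sphere}). One might hope that $1/\sqrt2$ is the threshold for all topological manifolds, but this is false (Example \ref{ex:snow}). We have not been able to decide the following.

\begin{question}
Can $\delta_{m,n}$ be replaced by an absolute constant in Theorem \ref{thm:main}?
\end{question}

On LLC manifolds it is enough to have flatness in a single ball. The next theorem strengthens \cite[Theorems 1.3 and 3.1]{DV}: the ball is not enlarged, the bound is sharp, and the constants do not depend on $n$ or $R$.

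\begin{theorem}\label{thm:LLC}
There is $\e=\e(C,m)\in(0,\frac12)$ with the following property. Let $M\subset\R^n$ be a closed $(C,R)$-LLC $m$-manifold, and let $B=B(x,r)$ with $x\in M$ and $r<R$. If $\beta_M(B)\le\e$, then $\theta_M(B)\le\psi(\beta_M(B))$. Consequently, $\theta_M(B)\le\e^{-1}\beta_M(B)$ for all such balls $B$.
\end{theorem}

\subsection{Menger curvature and parametrization}

For points $x_0,\dots,x_{m+1}\in\R^n$ with convex hull $\Delta$, let
\[
\K(x_0,\dots,x_{m+1})=\frac{\HH^{m+1}(\Delta)}{(\diam\Delta)^{m+2}},
\]
with $\K=0$ if the points coincide. For $1\le l\le m+2$ and $p>0$, the energies of \cite{K,DV} are
\[
\mathcal E^{m,l}_p(M)=\int_{M^l}\K_l^p\,d\HH^{ml},\qquad
\K_l(x_0,\dots,x_{l-1})=\sup_{x_l,\dots,x_{m+1}\in M}\K(x_0,\dots,x_{m+1}).
\]
The case $l=m+2$ is the \emph{Menger $p$-energy}. The energies are scale invariant when $p=ml$.

Building on work of Kolasi\'nski \cite{K}, David and Vellis showed that a compact LLC manifold with finite energy for some $p>ml$ is $C^{1,\alpha}$ \cite[Theorems 1.8 and 5.3]{DV}. For $m\ge3$ they constructed LLC spheres that have finite Menger $p$-energy for all $p<m(m+2)$ and admit no quasisymmetric parametrization \cite[Theorem 1.9]{DV}. They asked whether LLC manifolds of finite energy have local quasisymmetric, or even bi-Lipschitz, parametrizations when $p=m(m+2)$. We obtain the bi-Lipschitz conclusion, and we remove the LLC hypothesis in the whole range.

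\begin{theorem}\label{thm:menger}
Let $M\subset\R^n$ be a compact $m$-manifold without boundary, and suppose that $\mathcal E_p^{m,l}(M)<\infty$ for some $l\in\{1,\dots,m+2\}$.
\begin{enumerate}[(i)]
\item If $p>ml$, then $M$ is a $C^{1,\alpha}$ submanifold with $\alpha=1-ml/p$.
\item If $p=ml$, then for every $L>1$, each point of $M$ has a neighborhood in $M$ that is $L$-bi-Lipschitz equivalent to an open subset of $\R^m$.
\end{enumerate}
\end{theorem}

In (i) the exponent is Kolasi\'nski's. What is new is that the geometric hypotheses of \cite{K} hold automatically on topological manifolds. This takes more than Theorem \ref{thm:main}, because in the absence of a lower mass bound the energy does not directly control the beta numbers. In (ii) the tangent planes need not be H\"older continuous. Indeed, for $l\ge2$ a compact $C^1$ submanifold has finite critical energy exactly when it is locally a $W^{1+1/l,ml}$ graph \cite{BK}.

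Part (ii) rests on a parametrization criterion that may be of independent interest.

\begin{theorem}\label{thm:bilip}
Given $n$ and $\gamma\in(0,1]$, there are $\e_*,C>0$ with the following property. Let $E\subset\R^n$ be closed, let $x_0\in E$ and $R>0$, and let $\nu$ be a Borel measure with $\e:=\nu(\R^n)^\gamma\le\e_*$. Suppose that
\begin{equation}\label{eq:measure}
\theta_E(B(x,r))\le\nu(B(x,2r))^\gamma\quad\text{for all $x\in E\cap B(x_0,R)$ and $0<r\le20R$.}
\end{equation}
Then $E\cap B(x_0,R)$ admits a $(1+C\e)$-bi-Lipschitz embedding into $\R^m$.
\end{theorem}

The criteria of Toro \cite{Toro2} and David and Toro \cite{DT} require square summability of the flatness over scales, and the right side of \eqref{eq:measure} need not be square summable. Bi-Lipschitz conclusions under other scale invariant curvature bounds appear in \cite{Toro1,KvdM}. On the other hand, Huang, Bian, and Li \cite{HBL} recently showed that chord-arc hypersurfaces with small constant have quasisymmetric parametrizations but may have no local bi-Lipschitz ones, even if the normal has vanishing mean oscillation.

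\subsection{Outline of the paper}
Section \ref{sec:prelim} collects facts about linking. Theorems \ref{thm:main} and \ref{thm:threshold} are proven in Section \ref{sec:LAP}, and Theorem \ref{thm:LLC} in Section \ref{sec:LLC}. In Section \ref{sec:menger} we deduce Theorem \ref{thm:menger} from Theorems \ref{thm:main} and \ref{thm:bilip}. The latter is proven in Section \ref{sec:bilip}, which can be read on its own.

\section{Notation and preliminaries}\label{sec:prelim}

We set $k=n-m$. Balls are closed, $B^\circ$ is the interior of $B$, and $N_t(A)$ is the closed $t$-neighborhood of $A$. We write $\pi_V$ for the orthogonal projection onto $V$ and $\HH^m_\infty$ for Hausdorff content. For $B=B(x,r)$ and $V\in\Gr(m,n)$, let
\[
\beta_M(B,V)=\frac1r\sup_{y\in M\cap B}\dist(y,x+V),\qquad S(B,V)=\partial B\cap(x+V^\perp).
\]

Homology is taken with $\Z_2$ coefficients. If $M$ is a closed $m$-manifold and $U\subset\R^n$ is open and convex, then Alexander and Poincar\'e duality \cite[Chapter VIII]{Dold} give isomorphisms
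\[
\tilde H_{k-1}(U\setminus M)\cong H_k(U,U\setminus M)\cong H^m_c(U\cap M)\cong H_0(U\cap M)
\]
that are natural under inclusions. Taking $U=\R^n$ and composing with the augmentation defines the \emph{linking number} $\lk\colon\tilde H_{k-1}(\R^n\setminus M)\to\Z_2$. Equivalently, $\lk(\partial D)$ is the intersection number of the $k$-chain $D$ with $M$. A cycle \emph{links} $M$ if its linking number is $1$, and then every chain that it bounds meets $M$.

By naturality, every open ball that meets $M$ contains a cycle that links $M$. Simplicial approximation turns this into the following statement.

\begin{lemma}\label{lem:cycle}
For each ball $B$ centered on $M$ there is $\rho_0>0$ such that every sufficiently fine triangulation of $\R^n$ has a simplicial $k$-chain $D$ in $B$ for which $\partial D$ links $M$ and $\dist(\partial D,M)\ge\rho_0$.
\end{lemma}

The use of linked spheres to rule out holes goes back, in this subject, to Strzelecki and von der Mosel \cite{SvdM}; see also \cite{K}. We use it in the following form.

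\begin{lemma}\label{lem:psi}
Let $B$ be a ball centered on $M$, and suppose that $\beta:=\beta_M(B,V)<1$ and that $S(B,V)$ links $M$. Then $\theta_M(B)\le\psi(\beta)$.
\end{lemma}

\begin{proof}
Assume that $B=B(0,1)$. For $p\in V$ with $|p|<\sqrt{1-\beta^2}$, the sphere $\partial B\cap(p+V^\perp)$ has radius greater than $\beta$, so it misses $M$. These spheres are homotopic to one another in $\R^n\setminus M$. Hence they all link $M$, and the discs they bound meet $M$. Thus the compact set $\pi_V(M\cap B)$ contains $V\cap B(0,\sqrt{1-\beta^2})$. Every point of $V\cap B$ is therefore within
\[
\big(\beta^2+(1-\sqrt{1-\beta^2})^2\big)^{1/2}=\psi(\beta)
\]
of $M\cap B$. Conversely, every point of $M\cap B$ is within $\beta$ of $V\cap B$.
\end{proof}

\begin{lemma}\label{lem:planes}
If $\beta_M(B,V)<1/\sqrt2$ and $\beta_M(B,W)<1/\sqrt2$, then $S(B,V)$ can be deformed to $S(B,W)$ through spheres that miss $M$.
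\end{lemma}

\begin{proof}
Assume that $B=B(0,1)$. Points of $M\cap\partial B$ are at angular distance more than $\pi/4$ from both spheres. By the singular value decomposition, there are orthonormal bases $(e_i)$ of $V^\perp$ and $(e_i')$ of $W^\perp$ with $\langle e_i,e_j'\rangle=0$ for $i\ne j$ and $\langle e_i,e_i'\rangle\ge0$. Rotate each $e_i$ to $e_i'$ within their span, at constant speed and in unit time. These spans are mutually orthogonal, so the frame $(e_i(t))$ remains orthonormal and each unit vector $\sum c_ie_i(t)$ moves with speed at most $\pi/2$. Such a vector is always within angle $\pi/4$ of its initial or final position, and so it avoids $M$.
\end{proof}

\section{Linear approximation of $m$-manifolds}\label{sec:LAP}

The two lemmas above will reduce Theorem \ref{thm:threshold} to finding one linked normal sphere on each component of $M$.

\subsection{Finding a linked sphere}

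\begin{proposition}\label{prop:seed}
Let $M$ be a closed $m$-manifold, and suppose that \eqref{eq:local} holds for some $x_0\in M$ and $\rho>0$. Then there are $x\in M\cap B(x_0,\rho)$, $s\in(0,\rho)$, and $V\in\Gr(m,n)$ such that $\beta_M(B(x,s),V)<1/\sqrt2$ and $S(B(x,s),V)$ links $M$.
\end{proposition}

Since $M$ may a priori have large holes, the approximating planes of neighboring balls need not be close to each other. We average their normal projections and retain the large eigenvalues, a device used for nearly parallel planes in \cite{FMN}. This yields a vector field that pushes a $k$-chain off $M$ away from finitely many zeros, and the sphere appears at one of these zeros.

\begin{proof}
Apply Lemma \ref{lem:cycle} to $B(x_0,\rho/2)$. Necessarily $\rho_0\le\rho/2$, and we rescale so that $\rho_0=1$. Put
\[
\delta=\delta_{m,n},\qquad h=0.001,\qquad b=0.201,\qquad \lambda=\delta^2/b^2<\frac1{1+\min\{m,k\}}.
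\]
Take the chain $D$ to have simplices of diameter at most $h$. We use the same letter for its support.

\emph{Step 1: a vector field.} For each vertex $v$ of $D$, let $x_v$ be a nearest point of $M$. By \eqref{eq:local} there is an orthogonal projection $N_v$ of rank $k$ such that $|N_v(y-x_v)|\le\delta$ for all $y\in M\cap B(x_v,1)$. For $z\in D$ with barycentric coordinates $t_v$, define
\[
Q_z(y)=\sum_vt_v|N_v(y-x_v)|^2,\qquad A(z)=\sum_vt_vN_v,\qquad g(z,y)=\tfrac12\nabla Q_z(y).
\]
Thus
\begin{equation}\label{eq:taylor}
Q_z(y+u)=Q_z(y)+2\langle g(z,y),u\rangle+\langle A(z)u,u\rangle.
\end{equation}
If $y\in M\cap B(z,\frac13)$ and $t_v>0$, then $|y-x_v|\le2|y-v|<1$. Hence
\begin{equation}\label{eq:Qsmall}
Q_z\le\delta^2\quad\text{on }M\cap B(z,\tfrac13).
\end{equation}

Let $W(z)$ be the span of the eigenvectors of $A(z)$ with eigenvalues greater than $\lambda$. Some $t_v$ is at least $1/(k+1)$, so $A(z)$ has $k$ eigenvalues that are at least $1/(k+1)$. Also, $I-A(z)$ is positive semidefinite with trace $m$, so at most $m$ of its eigenvalues exceed $m/(m+1)$. Hence $A(z)$ has $k$ eigenvalues that are at least $1/(m+1)$. Together these facts give $\dim W(z)\ge k$.

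Fix a smooth function $\chi$ that vanishes on $(-\infty,\lambda]$ and is positive on $(\lambda,\infty)$. For $a\in\R^n$, let
\[
\xi_a(z)=\chi(A(z))\,g(z,z+a)\in W(z).
\]
This is continuous on $D$, and it is smooth in $(z,a)$ when $z$ is restricted to an open simplex.

\emph{Step 2: its zeros.} We claim that, for almost every $a$, each zero $z_0$ of $\xi_a$ lies in an open $k$-simplex, and $D\xi_a(z_0)$ is an isomorphism from the tangent space of that simplex onto $W(z_0)$.

Let $\tau$ be an open simplex of any dimension, and let $z_1\in\tau$. The derivative of $\xi_a(z)$ in $a$ is $\chi(A(z))A(z)$, which has range $W(z)$. Hence $(z,a)\mapsto\pi_{W(z_1)}\xi_a(z)$ is a submersion into $W(z_1)$ on $O\times\R^n$, for some neighborhood $O$ of $z_1$ in $\tau$. By parametric transversality, $0$ is a regular value of $\pi_{W(z_1)}\xi_a|_O$ for almost every $a$. For each $j$, cover the set $\{z\in\tau:\dim W(z)=j\}$ by countably many such neighborhoods of its own points. It follows that, for almost every $a$, each zero $z_0\in\tau$ satisfies
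\[
k\ge\dim\tau\ge\operatorname{rank}D\xi_a(z_0)\ge\dim W(z_0)\ge k.
\]

To identify the range, let $\Pi(z)$ be the spectral projection for the $k$ largest eigenvalues of $A(z)$. It is smooth near $z_0$, and $\Pi(z_0)=\pi_{W(z_0)}$. The other eigenvalues are at most $\lambda+O(|z-z_0|)$, so $(I-\Pi(z))\xi_a(z)=O(|z-z_0|^2)$. Differentiating at $z_0$ gives $(I-\Pi(z_0))D\xi_a(z_0)=0$, which proves the claim.

Fix such an $a$ with $|a|\le h$. The zeros of $\xi_a$ are isolated, so there are finitely many.

\emph{Step 3: pushing $D$ off $M$.} Away from the zeros, set
\[
e(z)=\xi_a(z)/|\xi_a(z)|,\qquad \Phi(z)=z+a+\tfrac14e(z).
\]
Since $\chi(A)$ is positive semidefinite, $\langle g(z,z+a),e(z)\rangle\ge0$. By \eqref{eq:taylor}, we get $Q_z(\Phi(z))\ge\lambda/16>\delta^2$. Hence $\Phi(z)\notin M$ by \eqref{eq:Qsmall}.

The map $\Phi$ moves points by less than $1\le\dist(\partial D,M)$, so $\Phi(\partial D)$ links $M$. In the complement of the zeros, $\partial D$ is homologous to the sum of small spheres around them. There is therefore a zero $z_0$ such that the images of all small spheres around $z_0$ link $M$. Write $c=z_0+a$ and $W=W(z_0)$. By Step 2, as these spheres shrink, the restrictions of $\Phi$ to them converge uniformly, after rescaling the domain, to a homeomorphism onto
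\[
S=(c+W)\cap\partial B(c,\tfrac14).
\]

\emph{Step 4: centering the sphere on $M$.} Since $\xi_a(z_0)=0$, we have $g(z_0,c)\perp W$. Moreover, $W$ and $W^\perp$ are invariant under $A(z_0)$. For $u\in W$ and $u'\in W^\perp$, formula \eqref{eq:taylor} therefore gives
\[
Q_{z_0}(c+u'+u)=Q_{z_0}(c+u')+\langle A(z_0)u,u\rangle\ge\lambda|u|^2.
\]
Consequently,
\begin{equation}\label{eq:slab}
|\pi_W(y-c)|\le b\quad\text{whenever }Q_{z_0}(y)\le\delta^2.
\end{equation}
By \eqref{eq:Qsmall} and \eqref{eq:slab}, $S$ misses $M$, and so it links $M$ by Step 3. The disc bounded by $S$ thus contains a point $x\in M$, and $|x-c|\le b$.

Each vertex $v$ of the simplex containing $z_0$ has $|v-c|\le2h$, and hence $|x_v-c|\le b+4h$. Thus $Q_{z_0}\le\delta^2$ on $M\cap B'$, where $B'=B(c,1-b-4h)$. Let $s=1-2b-4h$ and $V=W^\perp$. Then $B(x,s)\subset B'$, and \eqref{eq:slab} gives
\[
\beta_M(B(x,s),V)\le\frac{2b}s=\frac{0.402}{0.594}<\frac1{\sqrt2}.
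\]
Finally, the annulus $(c+W)\cap B'\setminus B(c,b)$ misses $M$. Both $S$ and $S(B(x,s),V)$ lie in this annulus and surround its hole, so they have the same linking number.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:threshold}}

It suffices to prove Theorem \ref{thm:threshold}. For $x\in M$ and $0<r<R$, choose $V$ with $\beta_M(B(x,r),V)<1/\sqrt2$, and put
\[
d(x,r)=\lk S(B(x,r),V).
\]
By Lemma \ref{lem:planes}, this does not depend on $V$. Since $M$ and the balls are closed, $\beta_M(B(x,r),V)$ is upper semicontinuous in $(x,r)$, so the same $V$ can be used for all nearby pairs. Hence $d$ is locally constant, and therefore constant on $M_0\times(0,R)$ for each component $M_0$ of $M$. If this constant is $1$, then Lemma \ref{lem:psi}, applied to an optimal plane, gives \eqref{eq:main} for $x\in M_0$.

In case (ii), decrease $\rho$ so that $\rho<R$ and $M\cap B(x_0,\rho)\subset M_0$. Proposition \ref{prop:seed} then shows that the constant is $1$.

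In case (i), there is a locally constant coloring $\kappa\colon\R^n\setminus M\to\Z_2$ such that a pair $\{y,y'\}$ has linking number $\kappa(y)+\kappa(y')$. By Lemma \ref{lem:cycle}, both colors occur near each point of $M$. Suppose that $d=0$ on $M_0\times(0,R)$. The two points of $S(B(x,r),V)$ then share a color. By the reasoning above, this color does not depend on $V$, on $x\in M_0$, or on $r$. Say that it is $0$.

Choose a point $z$ of color $1$ that has a nearest point $x\in M$ lying in $M_0$. The open ball $B^\circ(z,|z-x|)$ has color $1$. Let $r<\min\{R,|z-x|\}$. The caps in $\partial B(x,r)$ of angular radius $\pi/4$ around the two points of $S(B(x,r),V)$ miss $M$, so they have color $0$. But one of them contains a point whose direction from $x$ is within $\pi/4$ of $z-x$, and this point lies in $B^\circ(z,|z-x|)$. This is a contradiction. \qed

\subsection{Examples}

\begin{example}\label{ex:psi}
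For small $t>0$, let $M=\{y+t\min\{2|y|,1\}e_n:y\in\R^m\}\subset\R^n$. All its beta numbers are at most $2t$, and $\beta_M(B)\le t$ for $B=B(0,1)$. Every $V\in\Gr(m,n)$ contains a unit vector $e$ with $\langle e,e_n\rangle\le0$. If $y+te_n\in B$, then
\[
|e-y-te_n|^2\ge(1-|y|)^2+t^2\ge\psi(t)^2.
\]
The points of $M$ with $|y|\le\frac12$ are at distance at least $\frac12-t$ from $e$. Hence $\theta_M(B)\ge\psi(t)$, and equality holds in \eqref{eq:main} with $\beta_M(B)=t$.
\end{example}

On a compact manifold, $\beta_M(B(x,r))\to0$ and $\theta_M(B(x,r))\to1$ as $r\to\infty$, so \eqref{eq:main} fails for large $r$. The next two examples use this observation.

\begin{example}\label{ex:sphere}
Let $M$ be the unit sphere of $\R^{m+1}\subset\R^n$. The tangent plane at $x$ gives $\beta_M(B(x,r))\le r/2$, and a plane through $x$ and the origin gives $\beta_M(B(x,r))\le1/r$. So $M$ has the $(m,\delta,R)$-LAP for every $\delta>1/\sqrt2$ and every $R$.
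\end{example}

\begin{example}\label{ex:snow}
For large $n$ there is a topological circle in $\R^n$ that has the $(1,1/\sqrt2,R)$-LAP for every $R$. To see this, let
\[
c=\max_\mu\iint|s-t|^{1/2}\,d\mu\,d\mu,
\]
where $\mu$ ranges over probability measures on $[-1,1]$. If $F$ is the distribution function of $\mu$, then $\iint|s-t|\,d\mu\,d\mu=2\int_{-1}^1F(1-F)\le1$. Since $|s-t|$ cannot equal $1$ almost everywhere, Jensen's inequality gives $c<1$. Fix $\e>0$ with $(1+\e)^2c<1$.

Let $\varrho$ be the arc length metric on $\mathbb S^1$. The doubling space $(\mathbb S^1,\varrho^{1/2})$ embeds isometrically in $L^2$, by means of normalized indicators of half circles. By \cite[Theorem 1.2]{GK}, the square root of the metric on a finite subset of Hilbert space embeds with distortion $1+\e$ in a Euclidean space whose dimension depends only on $\e$ and the doubling constant. Passing to a limit, we obtain $f\colon\mathbb S^1\to\R^n$ with
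\[
\varrho(s,t)^{1/4}\le|f(s)-f(t)|\le(1+\e)\varrho(s,t)^{1/4}.
\]

Let $M=f(\mathbb S^1)$ and $x\in M$. The center of the smallest ball containing $M\cap B(x,r)$ is a convex combination of contact points. Its squared radius therefore equals $\frac12\iint|y-y'|^2\,d\mu\,d\mu$ for some probability measure $\mu$ on $M\cap B(x,r)$. This set lies in the image of an arc of length at most $2r^4$, so the squared radius is at most $\frac12(1+\e)^2cr^2$. A line through $x$ and the center now gives $\beta_M(B(x,r))\le(1+\e)\sqrt{c/2}<1/\sqrt2$.
\end{example}

\section{LLC manifolds}\label{sec:LLC}

Here we combine Lemma \ref{lem:psi} with the standard method of extending maps into an LLC space one skeleton at a time; compare \cite{Semmes} and the use of a retraction in \cite{DV}.

\begin{proof}[Proof of Theorem \ref{thm:LLC}]
Assume that $B=B(0,1)$, so that $R>1$. Let $V$ realize $\beta_M(B)\le\e$, and write $\pi=\pi_V$. Implied constants below depend only on $C$ and $m$, and $\e$ is small in terms of them. By Lemma \ref{lem:psi}, it suffices to show that $S(B,V)$ links $M$. Suppose that it does not. Then neither do the parallel spheres in the proof of that lemma. In terms of intersection numbers, this says that $\pi\colon M\cap B^\circ\to V$ has degree $0$ modulo $2$ at every point of $V\cap B(0,\frac34)$.

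Tile $V$ by cubes of diameter $\e$. Let $K$ be the union of the cubes that meet $\pi(M\cap B)$, and let $L$ be the union of those cubes of $K$ that are not contained in $B(0,\frac34)$. Send each vertex of $K$ to a point of $M$ within distance $2\e$, and extend over the faces in order of dimension using the LLC property. After $m$ steps we have a continuous map $g\colon K\to M$ with $|g(z)-z|\lesssim\e$. In particular, $0\notin g(L)$.

Let $\sigma$ be a singular $m$-chain, with simplices of diameter less than $\e$, that represents the fundamental class of $M\cap B^\circ$ relative to the complement of $B(0,\frac9{10})$. Then $\pi_\#\sigma$ is a relative cycle of $(K,L)$. Since $K$ has dimension $m$, the class of this cycle is determined by its degrees at the centers of the cubes not in $L$. These degrees vanish. Hence $(g\pi)_\#\sigma$ represents $0$ in $H_m(M,M\setminus\{0\})$.

On the other hand, $|g\pi(y)-y|\lesssim\e$ on $M\cap B$. Again by induction on dimension, the LLC property assigns to each face $\tau$ of each simplex of $\sigma$ a chain $H\tau$ in $M$, lying within distance $\lesssim\e$ of $\tau$, such that
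\[
\partial H\tau=\tau+(g\pi)_\#\tau+H\partial\tau.
\]
The chain $H\partial\sigma$ avoids $0$. Hence $(g\pi)_\#\sigma$ represents the same class as $\sigma$, which is the generator of $H_m(M,M\setminus\{0\})$. This is a contradiction.

The last assertion of the theorem follows because $\theta_M\le1$ and $\psi(t)\le2t$.
\end{proof}

\section{Menger curvature and parametrizations}\label{sec:menger}

Call a ball $B$ of radius $r$, with any center, \emph{$\eta$-thin} for $M$ if there is an affine $m$-plane $P$ such that
\[
\HH^m_\infty\big(M\cap B\setminus N_{\eta r}(P)\big)\le\eta r^m.
\]
Small energy implies thinness, but thinness still allows long spikes of small content. We first exclude these.

\subsection{A lower content bound}

\begin{proposition}\label{prop:content}
There are $\eta_0\in(0,1)$ and $c_0>0$, depending only on $n$, with the following property. If $M\subset\R^n$ is a closed $m$-manifold and all balls of radius less than $R$ are $\eta_0$-thin, then
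\[
\HH^m_\infty(M\cap B(x,r))\ge c_0r^m\quad\text{for all $x\in M$ and $0<r<R$.}
\]
\end{proposition}

Call an affine $k$-simplex $\Delta$ \emph{null} if $\partial\Delta$ misses $M$ and $\lk(\partial\Delta)=0$. This is an open condition on the vertices. A \emph{random simplex} in a ball $B$ has $k+1$ independent vertices, uniformly distributed in $B$. Let $f(B)$ be the probability that such a simplex is not null.

We average over translations, as in the deformation theorem of Federer and Fleming \cite{FF}. If $A\subset B(0,1)$ and $\Delta$ is a simplex of dimension at most $k$ and diameter at most $2$, then
\begin{equation}\label{eq:translate}
\mathcal L^n\{v:(\Delta+v)\cap A\ne\emptyset\}\le C(n)\HH^m_\infty(A).
\end{equation}
Indeed, the set on the left has diameter at most $4$, and its projection to an $m$-plane orthogonal to $\Delta$ is a translate of the projection of $A$. A simplex that is not null meets $M$, so Fubini's theorem and scaling give
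\begin{equation}\label{eq:fcontent}
f(B(z,r))\le C(n)r^{-m}\HH^m_\infty(M\cap B(z,r)).
\end{equation}

\begin{lemma}\label{lem:start}
There is $c_1=c_1(n)>0$ such that each ball $B$ centered on $M$ contains a ball $B'$ with $f(B')\ge c_1$.
\end{lemma}

\begin{proof}
Fix a periodic triangulation of $\R^n$, so that each simplex meets at most $N=N(n)$ others. Scale it to have small mesh $s$, and take $D$ from Lemma \ref{lem:cycle} applied to $\frac12B$. Move each vertex $v$ of $D$, independently, to a uniformly distributed point of $B(v,s)$. If $s$ is small, the boundary of the perturbed chain always links $M$. Hence at least one perturbed $k$-simplex is not null.

For a given $k$-simplex with vertex $v$, the event that its perturbation is not null has probability at most $2^{n(k+1)}f(B(v,2s))$. This event is independent of the family of events for the simplices disjoint from the given one. By the Lov\'asz local lemma \cite{EL}, if all these probabilities were at most $1/(4N)$, then with positive probability none of the events would occur. Therefore $f(B(v,2s))\ge2^{-n(k+1)}/(4N)$ for some $v$.
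\end{proof}

\begin{lemma}\label{lem:grow}
There is $c_2=c_2(n)>0$ with the following property. For each $c>0$ there is $\eta=\eta(c,n)\in(0,1)$ such that, if $B$ is $\eta$-thin and $f(\frac12B)\ge c$, then $f(B)\ge c_2$.
\end{lemma}

\begin{proof}
We may take $B=B(0,1)$. An affine $m$-plane that meets $\frac12B$ passes through the center of a ball of radius $\frac12$ in $B$. We can therefore choose $c_2>0$ such that a random simplex in $B$ meets any given plane of this kind with probability at least $2c_2$.

Suppose that the lemma fails for some $c$. Then there are manifolds $M_j$, planes $P_j$, and numbers $\eta_j$ with $\sum\eta_j<\infty$ such that
\[
\HH^m_\infty(M_j\cap B\setminus N_{\eta_j}(P_j))\le\eta_j,\qquad f_j(\tfrac12B)\ge c,\qquad f_j(B)<c_2.
\]
A plane $P_j$ that misses $2B$ may be replaced by any other plane, so we may assume that $P_j\to P$. Let $Z$ be a finite union of simplices in $B$ of dimension at most $k$. By \eqref{eq:translate} and the Borel--Cantelli lemma, for almost every $v$,
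\begin{equation}\label{eq:BC}
Z+v\subset B\setminus P\quad\Longrightarrow\quad(Z+v)\cap M_j=\emptyset\ \text{ for all large }j.
\end{equation}
By Fubini's theorem, almost every simplex in $B$ that misses $P$ is null for all large $j$.

Now let $\Delta,\Delta'\subset B^\circ$ be simplices that meet $P$ but whose boundaries do not. Almost every pair of simplices meeting $P$ is of this type. Both boundaries generate $\tilde H_{k-1}(B^\circ\setminus P)=\Z_2$, so their sum bounds a polyhedral $k$-chain in $B^\circ\setminus P$. Apply \eqref{eq:BC} to the union of this chain and the two boundaries. For almost every small $v$ and all large $j$, we find that $\Delta+v$ and $\Delta'+v$ are either both null or both not null. By Fubini's theorem, the same holds for almost every pair of simplices in $B$ that meet $P$.

Since $f_j(\frac12B)\ge c$, the first of these two observations shows that $P$ meets $\frac12B$. Let $q_j$ be the conditional probability that a random simplex in $B$ is not null, given that it meets $P$. The first observation also gives $\liminf q_j>0$, and the second gives $q_j(1-q_j)\to0$. Hence $q_j\to1$ and $\liminf f_j(B)\ge2c_2$, a contradiction.
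\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:content}]
Let $c=\min\{c_1,c_2\}$, and take $\eta_0=\eta(c,n)$ from Lemma \ref{lem:grow}. By Lemma \ref{lem:start}, there is a ball $B(z,s)\subset B(x,r/4)$ with $f(B(z,s))\ge c$. By Lemma \ref{lem:grow}, this inequality persists as we double $s$ until it lies in $(r/4,r/2]$. The resulting ball is contained in $B(x,r)$, and \eqref{eq:fcontent} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:menger}}

Let $M$ be as in the theorem, with $p\ge ml$. Constants in this subsection depend only on $n$ and $p$. Let $\omega$ be the measure $\K_l^p\,d\HH^{ml}$ on $M^l$. For a ball $B$ of radius $r$, put
\[
\mathcal E(B)=r^{p-ml}\omega\big((M\cap B)^l\big).
\]
This quantity is unchanged when $M$ and $B$ are dilated together. Since $\omega$ is a finite measure without atoms on a compact set, $\mathcal E(B)\to0$ uniformly as $r\to0$.

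The next lemma is a version of the estimate by voluminous simplices in \cite{K} that requires no mass bounds.

\begin{lemma}\label{lem:energy}
Let $q=(m+1)(p+n^2)+l$ and $0<\eta<1$. If $B$ is not $\eta$-thin, then $\eta^q\le C\mathcal E(B)$.
\end{lemma}

\begin{proof}
Assume that $B=B(0,1)$. Choose affine $m$-planes $P_1,\dots,P_N$, with $N\le C\eta^{-n^2}$, such that for every affine $m$-plane $P$ the set $B\cap N_{\eta/2}(P)$ lies in some $N_\eta(P_i)$. Each set $M\cap B\setminus N_\eta(P_i)$ has content greater than $\eta$. By Frostman's lemma \cite[Theorem 8.8]{Mattila}, it carries a probability measure $\mu_i$ with $\mu_i(A)\le C\eta^{-1}(\diam A)^m$ for all Borel sets $A$.

Let $\mu=N^{-1}\sum\mu_i$. Then $\mu^l\le C\eta^{-l}\HH^{ml}$, and $\mu(B\setminus N_{\eta/2}(P))\ge1/N$ for every affine $m$-plane $P$. Sample $x_0,\dots,x_{m+1}$ independently from $\mu$. With probability at least $N^{-(m+1)}$, each of $x_1,\dots,x_{m+1}$ is at distance more than $\eta/2$ from the affine span of its predecessors. In that case $\K\ge c\eta^{m+1}$. Therefore
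\[
cN^{-(m+1)}\eta^{(m+1)p}\le\int\K^p\,d\mu^{m+2}\le\int\K_l^p\,d\mu^l\le C\eta^{-l}\mathcal E(B).\qedhere
\]
\end{proof}

By the lemma, all sufficiently small balls are $\eta_0$-thin. Proposition \ref{prop:content} gives $R_0>0$ such that
\begin{equation}\label{eq:lower}
\HH^m_\infty(M\cap B(x,r))\ge c_0r^m\quad\text{for all $x\in M$ and $0<r<R_0$.}
\end{equation}
Let $B=B(x,r)$ be such a ball, and suppose that $2B$ is $\eta$-thin with plane $P$. If $0<t\le r$ and some $y\in M\cap B$ has $\dist(y,P)>2\eta r+t$, then $B(y,t)\subset2B\setminus N_{2\eta r}(P)$, and so $c_0t^m\le\eta(2r)^m$. For small $\eta$, it follows that every point of $M\cap B$, including $x$, is within $C\eta^{1/m}r$ of $P$. With $\gamma=1/(mq)$, Lemma \ref{lem:energy} now gives $\beta_M(B)\le C\mathcal E(2B)^\gamma$ for all small balls centered on $M$.

In particular, the beta numbers tend to $0$ uniformly, so Theorem \ref{thm:main} applies. We obtain $R_1>0$ and a constant $C_1$ such that
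\begin{equation}\label{eq:energyflat}
\theta_M(B(x,r))\le2\beta_M(B(x,r))\le\big(C_1\mathcal E(B(x,2r))\big)^\gamma
\end{equation}
for all $x\in M$ and $0<r<R_1$.

Suppose that $p>ml$. By \cite[Theorems 1 and 3]{K}, a compact set of finite $\mathcal E^{m,l}_p$-energy is a $C^{1,1-ml/p}$ submanifold, provided that at small scales it is lower Ahlfors $m$-regular and satisfies $\theta\lesssim\beta$. These conditions follow from \eqref{eq:lower} and \eqref{eq:energyflat}. This proves (i).

Suppose that $p=ml$. Fix $x_0\in M$ and $R<R_1/20$, and let $M'=M\cap B(x_0,41R)$. Define
\[
\nu(A)=C_1\,\omega\big((A\cap M')\times(M')^{l-1}\big).
\]
Then \eqref{eq:energyflat} implies \eqref{eq:measure}, and $\nu(\R^n)\to0$ as $R\to0$. For small $R$, Theorem \ref{thm:bilip} gives an $L$-bi-Lipschitz embedding of $M\cap B^\circ(x_0,R)$ into $\R^m$. Its image is open by invariance of domain. This proves (ii). \qed

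\section{Proof of Theorem \ref{thm:bilip}}\label{sec:bilip}

As in other constructions of Reifenberg type \cite{Reif,Toro2,DT}, we patch together affine maps on finer and finer nets. We arrange that a step creates no new distortion at the net points, and we place the net points where $\nu$ concentrates. The resulting nonlinear dependence on the data is reminiscent of the critical Sobolev constructions of Bourgain and Brezis \cite{BB}.

Normalize so that $R=\frac12$, and let $E_0=E\cap B(x_0,\frac12)$. Put $r_j=\lambda^j$ for $j\in\Z$, where $\lambda=\lambda(n)\le\frac1{20}$ will be fixed below. Constants written $C_n$ depend only on $n$ and not on $\lambda$. Constants written $C$ may also depend on $\lambda$ and $\gamma$. For $x\in E_0$, set
\[
\nu_j(x)=\nu(B(x,r_j)),\qquad\e_j(x)=50\lambda^{-1}\nu_{j-2}(x)^\gamma.
\]
Both are nonincreasing in $j$. We omit $x$ when it is understood.

For $j\ge0$, let $\pi_{x,j}$ be the orthogonal projection onto a plane realizing $\theta_E(B(x,10r_j))$. For $a\in E_0\cap B(x,4r_j)$ we have
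\begin{equation}\label{eq:coherent}
|(I-\pi_{x,j})(a-x)|\le\e_jr_j,\qquad|\pi_{a,j}-\pi_{x,j}|\le\e_j,\qquad|\pi_{x,j}-\pi_{x,j-1}|\le\e_j,
\end{equation}
where the last inequality is for $j\ge1$. Indeed, all the theta numbers involved are at most $t=\nu_{j-2}(x)^\gamma$, which gives the first inequality. If $v$ is in the range of $\pi_{a,j}$ and $|v|=r_j$, then $a+v$ is within $10tr_j$ of a point of $E\cap B(x,10r_j)$. Hence $|(I-\pi_{x,j})v|\le30tr_j$. As the planes have equal dimension, the second inequality follows. The third is proven in the same way.

\subsection{Choice of the nets}

\begin{lemma}\label{lem:nets}
There are maximal $r_j$-separated sets $X_j\subset E_0$, $j\ge1$, such that the numbers $d_j(x)=\dist(x,X_j)/r_j\le1$ satisfy
\[
\sum_{j\ge1}\e_j(x)d_j(x)\le C\e\quad\text{for all }x\in E_0.
\]
\end{lemma}

\begin{proof}
Fix $j$. Define the \emph{rank} of $y\in E_0$ to be the largest $i\in\{1,\dots,j\}$ with $\nu_{j+i}(y)>\frac12\nu_{j-2}(y)$, or $0$ if there is no such $i$. Choose a maximal $r_j$-separated set among the points of rank $j$. Enlarge it to a maximal one among the points of rank at least $j-1$, and continue down to rank $0$. This defines $X_j$.

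Let $x$ have rank $i$. There is $a\in X_j$ of rank at least $i$ with $|x-a|\le r_j$. If $i\ge1$, then $B(x,r_{j+i})$ and $B(a,r_{j+i})$ both lie in $B(x,r_{j-2})\cap B(a,r_{j-2})$, and each carries more than half of the mass of this set. They must intersect, so $d_j(x)\le2\lambda^i$. This bound also holds when $i=0$.

If $i<j$, then $\nu_{j+i+1}\le\frac12\nu_{j-2}$, and so $\nu_{j-2}^\gamma\le C(\nu_{j-2}^\gamma-\nu_{j+i+1}^\gamma)$. Whatever the rank of $x$, we therefore have
\[
\nu_{j-2}^\gamma d_j\le2\lambda^j\e+C\sum_{i\ge0}\lambda^i\big(\nu_{j-2}^\gamma-\nu_{j+i+1}^\gamma\big).
\]
For fixed $i$, the sum over $j$ of the differences telescopes and is at most $(i+3)\e$. The lemma follows.
\end{proof}

Put $\bar\e_j=\sum_{i=0}^j2^{-i}\e_{j-i}$, so that $\bar\e_j=\frac12\bar\e_{j-1}+\e_j$. We have
\[
\bar\e_j\le2\e_j+\sum_{i=0}^j2^{-i}(\e_{j-i}-\e_j),\qquad\sum_{j\ge i}(\e_{j-i}-\e_j)\le i\e_0\le Ci\e.
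\]
Together with Lemma \ref{lem:nets}, this gives
\begin{equation}\label{eq:sum}
\sup_j\bar\e_j\le C\e,\qquad\sum_{j\ge1}\bar\e_jd_j\le C\e.
\end{equation}

For each $j\ge1$, fix a smooth partition of unity $\{\phi_a\}_{a\in X_j}$ on a neighborhood of $N_{r_j}(E_0)$ such that $\phi_a$ is supported in $B(a,3r_j)$, $\phi_a=1$ near $a$, and $|D^i\phi_a|\le C_nr_j^{-i}$ for $i\le2$. To obtain it, take bump functions equal to $1$ on $B(a,2r_j)$, cut each one off inside $B(a',r_j/3)$ for every other net point $a'$, and divide by their sum.

\subsection{Construction of the map}

Let $T\colon\R^n\to\R^m$ be linear and let $\pi$ be an orthogonal projection of rank $m$, with
\begin{equation}\label{eq:domain}
|TT^*-I|\le\tfrac12,\qquad|T(I-\pi)|\le\tfrac12.
\end{equation}
Since $|TT^*-T\pi T^*|=|T(I-\pi)|^2$, we have $T\pi T^*\ge\frac14I$. We may thus define
\[
\mathcal R(T,\pi)=(TT^*)^{1/2}(T\pi T^*)^{-1/2}T\pi.
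\]
This formula is smooth near the compact set of pairs satisfying \eqref{eq:domain}, so $\mathcal R$ is $C_n$-Lipschitz on that set. The map $L=\mathcal R(T,\pi)$ satisfies
\begin{equation}\label{eq:R}
LL^*=TT^*,\qquad L(I-\pi)=0,\qquad|L-T\pi|\le C_n|T(I-\pi)|^2.
\end{equation}

We define smooth maps $F_j$, from neighborhoods of $N_{r_j}(E_0)$ into $\R^m$, as follows. Let $F_0$ be $\pi_{x_0,0}$ followed by a linear isometry of its range onto $\R^m$. Given $F_{j-1}$, put
\[
L_a=\mathcal R(DF_{j-1}(a),\pi_{a,j}),\qquad A_a(z)=F_{j-1}(a)+L_a(z-a)\qquad(a\in E_0),
\]
and let
\[
F_j=\sum_{a\in X_j}\phi_aA_a.
\]
For $x\in E_0$, write
\[
w_j=r_j\sup_{B(x,r_j)}|D^2F_j|+|DF_j(x)(I-\pi_{x,j})|,\qquad G_j=DF_j\,(DF_j)^*.
\]

\begin{lemma}\label{lem:induction}
If $\lambda$ and then $\e_*$ are chosen small enough, the maps $F_j$ are well defined, and for all $x\in E_0$,
\[
w_j\le C\bar\e_j,\qquad|G_j(x)-I|\le C\e,\qquad|F_{j+1}(x)-F_j(x)|\le C\e r_j.
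\]
\end{lemma}

\begin{proof}
We show by induction, for all $x\in E_0$ at once, that
\begin{equation}\label{eq:IH}
w_j\le C'\bar\e_j,\qquad|G_j(x)-I|\le C''\sum_{i=1}^j\bar\e_id_i,
\end{equation}
with constants $C',C''\ge1$ depending only on $n$. For $j=0$ this follows from \eqref{eq:coherent}. Assume it for $j-1$. By \eqref{eq:sum} and \eqref{eq:coherent}, if $\e_*$ is small then all pairs $(DF_{j-1}(a),\pi_{a,j})$ satisfy \eqref{eq:domain}. Hence $F_j$ is defined.

Fix $x\in E_0$, and write
\[
T=DF_{j-1}(x),\qquad\pi=\pi_{x,j},\qquad h=\lambda w_{j-1}+w_{j-1}^2+\e_j.
\]
Let $a\in X_j\cap B(x,4r_j)$. The bound on $D^2F_{j-1}$ in $B(x,r_{j-1})$ gives
\begin{gather*}
|DF_{j-1}(a)-T|\le4\lambda w_{j-1},\\
|F_{j-1}(a)-F_{j-1}(x)-T(a-x)|\le8\lambda w_{j-1}r_j.
\end{gather*}
Since $\mathcal R$ is Lipschitz, it follows that $|L_a-L_x|\le C_nh$. Also $|T(I-\pi)|\le w_{j-1}+2\e_j$, so \eqref{eq:coherent} and \eqref{eq:R} give
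\[
|(T-L_x)(a-x)|\le|T|\,|(I-\pi)(a-x)|+|T\pi-L_x|\,|a-x|\le C_nhr_j.
\]
Hence $|A_a(a)-A_x(a)|\le C_nhr_j$, and therefore $|A_a-A_x|\le C_nhr_j$ on $B(x,r_j)$. Only these points $a$ contribute to $F_j$ on $B(x,r_j)$. Differentiating $F_j-A_x=\sum\phi_a(A_a-A_x)$, we obtain
\begin{equation}\label{eq:close}
|D^i(F_j-A_x)|\le C_nh\,r_j^{1-i}\quad\text{on }B(x,r_j),\qquad i=0,1,2.
\end{equation}

Since $L_x(I-\pi)=0$, this gives $w_j\le C'h$ for some $C'=C'(n)\ge1$, which we take as the constant in \eqref{eq:IH}. Now fix $\lambda$ with $C'\lambda\le\frac14$, and take $\e_*$ so small that \eqref{eq:IH} and \eqref{eq:sum} force $C'w_{j-1}\le\frac14$. Then
\[
w_j\le\tfrac12w_{j-1}+C'\e_j\le C'\bar\e_j.
\]

At each $a\in X_j$ we have $DF_j(a)=L_a$, so $G_j(a)=G_{j-1}(a)$ by \eqref{eq:R}. On $B(x,r_j)$, the derivative of $G_j-G_{j-1}$ is bounded by $C_n(w_j+w_{j-1})/r_j$. Comparing $x$ with a nearest point of $X_j$ and using $\bar\e_{j-1}\le2\bar\e_j$, we get
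\[
|G_j(x)-G_{j-1}(x)|\le C_n(w_j+w_{j-1})d_j\le3C_nC'\bar\e_jd_j.
\]
This proves \eqref{eq:IH} with $C''=3C_nC'$. The lemma now follows from \eqref{eq:sum} and from \eqref{eq:close} with $i=0$, since $A_x(x)=F_{j-1}(x)$.
\end{proof}

By Lemma \ref{lem:induction}, the maps $F_j$ converge on $E_0$ to a map $F$ with $|F-F_j|\le C\e r_j$. Given distinct $x,y\in E_0$, choose $j\ge0$ with $r_{j+1}<|x-y|\le r_j$. Let $T=DF_j(x)$ and $\pi=\pi_{x,j}$. By the lemma and \eqref{eq:coherent},
\[
|F(y)-F(x)-T\pi(y-x)|+|(I-\pi)(y-x)|\le C\e|x-y|,
\]
and $|T\pi T^*-I|\le C\e$. The range of $\pi$ has dimension $m$, so the last inequality says that all singular values of $T$ on this range are within $C\e$ of $1$. Therefore
\[
\big||F(y)-F(x)|-|x-y|\big|\le C\e|x-y|.
\]
This completes the proof of Theorem \ref{thm:bilip}, and with it the proof of Theorem \ref{thm:menger}. \qed

\begin{thebibliography}{SvdM13}

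\bibitem[BB03]{BB} J.~Bourgain and H.~Brezis, \emph{On the equation $\operatorname{div}Y=f$ and application to control of phases}, J. Amer. Math. Soc. 16 (2003), 393--426.

\bibitem[BK12]{BK} S.~Blatt and S.~Kolasi\'nski, \emph{Sharp boundedness and regularizing effects of the integral Menger curvature for submanifolds}, Adv. Math. 230 (2012), 839--852.

\bibitem[Dol80]{Dold} A.~Dold, \emph{Lectures on algebraic topology}, 2nd ed., Springer, 1980.

\bibitem[DT12]{DT} G.~David and T.~Toro, \emph{Reifenberg parameterizations for sets with holes}, Mem. Amer. Math. Soc. 215 (2012), no.~1012.

\bibitem[DV26]{DV} G.~C.~David and V.~Vellis, \emph{Flatness, Menger curvature, and parametrization}, arXiv:2606.14013.

\bibitem[EL75]{EL} P.~Erd\H{o}s and L.~Lov\'asz, \emph{Problems and results on $3$-chromatic hypergraphs and some related questions}, in: Infinite and finite sets, North-Holland, 1975, 609--627.

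\bibitem[FF60]{FF} H.~Federer and W.~H.~Fleming, \emph{Normal and integral currents}, Ann. of Math. 72 (1960), 458--520.

\bibitem[FMN16]{FMN} C.~Fefferman, S.~Mitter, and H.~Narayanan, \emph{Testing the manifold hypothesis}, J. Amer. Math. Soc. 29 (2016), 983--1049.

\bibitem[GK15]{GK} L.-A.~Gottlieb and R.~Krauthgamer, \emph{A nonlinear approach to dimension reduction}, Discrete Comput. Geom. 54 (2015), 291--315; arXiv:0907.5477.

\bibitem[HBL26]{HBL} T.~R.~Huang, Y.~K.~Bian, and X.~Y.~Li, \emph{Quasisymmetric parametrizations and ambient extensions for chord-arc hypersurfaces with small constant}, arXiv:2612.41019.

\bibitem[Jon90]{Jones} P.~W.~Jones, \emph{Rectifiable sets and the traveling salesman problem}, Invent. Math. 102 (1990), 1--15.

\bibitem[Kol15]{K} S.~Kolasi\'nski, \emph{Geometric Sobolev-like embedding using high-dimensional Menger-like curvature}, Trans. Amer. Math. Soc. 367 (2015), 775--811; arXiv:1205.4112.

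\bibitem[KvdM20]{KvdM} B.~K\"afer and H.~von der Mosel, \emph{M\"obius-invariant self-avoidance energies for non-smooth sets in arbitrary dimensions}, arXiv:2010.03906.

\bibitem[Mat95]{Mattila} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem[MV90]{MV} P.~Mattila and M.~Vuorinen, \emph{Linear approximation property, Minkowski dimension, and quasiconformal spheres}, J. London Math. Soc. 42 (1990), 249--266.

\bibitem[Rei60]{Reif} E.~R.~Reifenberg, \emph{Solution of the Plateau problem for $m$-dimensional surfaces of varying topological type}, Acta Math. 104 (1960), 1--92.

\bibitem[Sem96]{Semmes} S.~Semmes, \emph{Finding curves on general spaces through quantitative topology, with applications to Sobolev and Poincar\'e inequalities}, Selecta Math. 2 (1996), 155--295.

\bibitem[SvdM13]{SvdM} P.~Strzelecki and H.~von der Mosel, \emph{Tangent-point repulsive potentials for a class of non-smooth $m$-dimensional sets in $\R^n$. Part I: Smoothing and self-avoidance effects}, J. Geom. Anal. 23 (2013), 1085--1139.

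\bibitem[Tor94]{Toro1} T.~Toro, \emph{Surfaces with generalized second fundamental form in $L^2$ are Lipschitz manifolds}, J. Differential Geom. 39 (1994), 65--101.

\bibitem[Tor95]{Toro2} T.~Toro, \emph{Geometric conditions and existence of bi-Lipschitz parameterizations}, Duke Math. J. 77 (1995), 193--227.

\end{thebibliography}

\end{document}
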